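\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\IDB}{I\underline{\Omega}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\dual}{\mathbf{D}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
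\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Du Bois complexes and extension of $(p,q)$-classes]{Du Bois complexes and extension of forms in every cohomological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a normal complex variety with smooth locus $U$. We study when a class in $H^q(U,\Omega^p_U)$ extends, locally on $X$, to a resolution of singularities. Suppose that $q\le\codim_X\Sing(X)-2$, that $X$ is pre-$q$-rational outside a closed subset $Z$, and that $X$ is pre-$q$-Du Bois outside a closed subset of codimension $m$. We prove that every such class extends with log poles over $Z$ if $p+q\le m-2$, and without poles if moreover $p+q\le\codim_XZ-1$. The case $q=0$ is Park's extension theorem, and the bounds are sharp for every $q$.

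We also give a necessary and sufficient condition for extension in all degrees $q\le k$, and a higher version of the Kebekus-Schnell criterion for a single class. For local complete intersections, extension in one bidegree characterizes $q$-Du Bois and $q$-rational singularities. For $q$-Du Bois hypersurfaces with $q\ge1$, we find the exact range of $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The extension theorems for differential forms compare the sections of $\Omega^p$ on the smooth locus of a variety with those on a resolution of singularities. Park \cite[Theorem 1.1]{Park23} proved such a theorem in a range governed by the non-rational locus and the non-Du Bois locus. In this paper we show that his theorem is the degree zero case of a result on the cohomology of $\Omega^p$, and we determine which hypotheses are necessary. The main tool is a Koszul resolution of the Hodge filtration of a complex of mixed Hodge modules.

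All varieties are over $\C$. Unless stated otherwise, $X$ is an irreducible normal variety of dimension $n$, with singular locus $\Sigma$ and smooth locus $j:U\to X$. Codimensions are taken in $X$, and $\codim\emptyset=\infty$. For a closed subset $Z\subset\Sigma$, a \textit{log resolution} $\mu:(\widetilde X,E)\to(X,Z)$ is a resolution of singularities which is an isomorphism over $U$ and for which $E=\mu^{-1}(Z)_{\rm red}$ is a simple normal crossing divisor.

We write $\DB^p_X$ for the Du Bois complexes, $\IDB^p_X$ for the intersection Du Bois complexes (see Section \ref{sec: prelim}), and $K^\vee=R\cH om_{\cO_X}(K,\omega_X^\bullet)[-n]$. Following Shen-Venkatesh-Vo \cite{SVV23}, $X$ is \textit{pre-$k$-Du Bois} (resp. \textit{pre-$k$-rational}) if $\DB^l_X$ (resp. $(\DB_X^{n-l})^\vee$) has no cohomology in positive degrees for $0\le l\le k$. As $X$ is normal, for $k=0$ these are Du Bois and rational singularities.

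\subsubsection*{\textnormal{\textbf{Extending classes of type $(p,q)$.}}}

A \textit{$(p,q)$-class} is a local section of $R^qj_*\Omega^p_U$. Over an affine open set $V\subset X$, this is an element of $H^q(V\cap U,\Omega^p_U)$. A class \textit{extends with log poles over $Z$} if it lies in the image of the restriction map
$$
R^q\mu_*\Omega^p_{\widetilde X}(\log E)\longrightarrow R^qj_*\Omega^p_U,
$$
and it \textit{extends} if this holds for $Z=\emptyset$. The image does not depend on $\mu$ (Lemma \ref{lem: resolution}). Our main result is the following.

\begin{thm}
\label{thm: main}
Let $X$ be an irreducible normal variety and $0\le q\le\codim\Sigma-2$. Let $Z\subset\Sigma$ be a closed subset such that $X\sm Z$ is pre-$q$-rational, and let $\mu:(\widetilde X,E)\to(X,Z)$ be a log resolution. Assume that $X$ is pre-$q$-Du Bois outside a closed subset of codimension $m$. Then
\begin{enumerate}
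\item $R^q\mu_*\Omega^p_{\widetilde X}\to R^qj_*\Omega^p_U$ is surjective for $p+q\le\min\{\codim Z-1,\,m-2\}$, and
\item $R^q\mu_*\Omega^p_{\widetilde X}(\log E)\to R^qj_*\Omega^p_U$ is surjective for $p+q\le m-2$.
\end{enumerate}
If $Z=\Sigma$, then the map in $(2)$ is bijective, and the corresponding map in degree $q+1$ is injective.
\end{thm}

The theorem relates to earlier work as follows.

\begin{itemize}
\item For $q=0$ the condition on $\Sigma$ is automatic, and surjectivity means that $\mu_*\Omega^p_{\widetilde X}$, resp. $\mu_*\Omega^p_{\widetilde X}(\log E)$, is reflexive. This is \cite[Theorem 1.1]{Park23}, which unifies results of Flenner \cite{Flenner88}, Greb-Kebekus-Kov\'acs-Peternell \cite{GKKP11}, Graf-Kov\'acs \cite{GK14} and Kebekus-Schnell \cite{KS21}; see also Tighe \cite{Tighe23}.
\item For $Z=\Sigma$ and $m=\codim\Sigma$ there is no hypothesis on the singularities. We get the range $p+q\le\codim\Sigma-2$, familiar from the work of Ohsawa \cite{Ohsawa87} and Arapura \cite{Arapura90} on the Hodge theory of $U$.
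\item For $Z=\emptyset$ the variety is pre-$q$-rational. Hiatt \cite{Hiatt25} compares the various complexes of forms on such varieties and studies the depth of $\DB^p_X$; see also Burke \cite{Burke26}. We claim no priority for this case. Our concern is with $Z\ne\emptyset$.
\item For an isolated singularity and $Z=\Sigma$, part (2) follows by local duality from Steenbrink vanishing and from the additional vanishing of Friedman-Laza \cite[Lemma 2.5]{FL24} and Popa-Shen-Vo \cite[Proposition C]{PSV24}.
\end{itemize}

In particular, on a pre-$q$-Du Bois variety with $\codim\Sigma\ge q+2$, all $(p,q)$-classes extend with log poles, for every $p$ and whatever the dimension of $\Sigma$. This covers every $q$-Du Bois local complete intersection with $q\ge1$, since there $\codim\Sigma\ge2q+1$ \cite{MP22}. Section \ref{sec: examples} shows that the bounds $\codim Z-1$ and $m-2$ are sharp for every $q$, and that pre-$q$-Du Bois cannot be replaced by pre-$(q-1)$-rational.

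On projective varieties we obtain Hodge theory and Akizuki-Nakano vanishing on the smooth locus.

\begin{cor}
\label{cor: global}
In the setting of Theorem \ref{thm: main}, assume that $X$ is projective and $p+q\le m-2$. Then
$$
H^q(U,\Omega^p_U)\cong\gr_F^pH^{p+q}(U,\C).
$$
If $p+q<\codim Z$, this space is isomorphic to the Hodge component $IH^{p,q}(X)$ of intersection cohomology. If $p+q<n$ and $L$ is an ample line bundle on $X$, then $H^q(U,\Omega^p_U\otimes L^{-1})=0$.
\end{cor}

The restriction on $\codim\Sigma$ disappears if reflexivity is replaced by a Serre condition. A complex $K$ \textit{satisfies $S_r$} if $\depth_xK\ge\min\{r,\codim x\}$ at every point $x$ of the scheme $X$.

\begin{thm}
\label{thm: Serre}
Let $q\ge0$ be arbitrary, and let $X$, $Z$, $m$ satisfy the other assumptions of Theorem \ref{thm: main}. Then
\begin{enumerate}
\item $\IDB^p_X$ satisfies $S_{q+2}$ for $p+q\le\min\{\codim Z-1,\,m-2\}$, and
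\item $(\DB^{n-p}_X)^\vee$ satisfies $S_{q+2}$ for $p+q\le m-2$.
\end{enumerate}
\end{thm}

\subsubsection*{\textnormal{\textbf{Necessary and sufficient conditions.}}}

The next result makes no assumption on the singularities. It decides when all classes up to a given cohomological degree extend with poles over a given set.

\begin{thm}
\label{thm: criterion}
Let $X$ be an irreducible normal variety, $Z\subset\Sigma$ a closed subset, and $k\ge0$. The following are equivalent.
\begin{enumerate}[(a)]
\item All $(p,q)$-classes with $q\le k$ extend with log poles over $Z$.
\item All $(p,q)$-classes with $q\le k$ and $p+q\ge n$ extend with log poles over $Z$.
\item We have $\codim\Sigma\ge k+2$, and for all $i\ge1$ and $0\le l\le k$,
$$
\codim\Supp\cH^i(\DB^l_X)\ge i+k+2,\qquad\codim\left(\Supp\cH^i(\IDB^l_X)\sm Z\right)\ge i+k+2.
$$
\end{enumerate}
\end{thm}

In the next cohomological degree there is a test for individual classes.

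\begin{thm}
\label{thm: one class}
Let $k\ge0$, and assume that all $(p,q)$-classes with $q<k$ extend with log poles over $Z$. Let $\xi$ be a $(p,k)$-class with $p+k<n$. Then $\xi$ extends with log poles over $Z$ if and only if the $(n-k,k)$-classes $\xi\wedge\beta$ and $d\xi\wedge\gamma$ do, for all local K\"ahler forms $\beta$ and $\gamma$ on $X$ of degrees $n-k-p$ and $n-k-p-1$.

Moreover, if all $(p+1,k)$-classes extend with log poles over $Z$, then so do all $(p,k)$-classes.
\end{thm}

For $k=0$ and $Z=\emptyset$ or $Z=\Sigma$, this is due to Kebekus-Schnell \cite[Theorems 1.1, 1.2, 1.4, 1.5]{KS21}. The case $k=1$ applies to every normal Du Bois variety, with $Z$ its non-rational locus.

\subsubsection*{\textnormal{\textbf{Local complete intersections.}}}

A local complete intersection is \textit{$q$-Du Bois} (resp. \textit{$q$-rational}) if the natural morphism $\Omega^l_X\to\DB^l_X$ (resp. $\Omega^l_X\to(\DB^{n-l}_X)^\vee$) is an isomorphism for $l\le q$. For these varieties Theorem \ref{thm: main} has a converse involving a single bidegree. Given a closed point $x$, let $e(x)$ be the dimension of the subspace of $T_xX$ formed by the values of vector fields on $X$ defined near $x$.

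\begin{thm}
\label{thm: lci}
Let $X$ be an irreducible normal local complete intersection, $x\in X$ a closed point, and $0\le q\le\codim\Sigma-2$. Fix any $p$ with $n-e(x)\le p+q\le n$, for instance $p=n-q$. Then, near $x$,
\begin{enumerate}
\item $X$ is $q$-rational if and only if all $(p,q)$-classes extend, and
\item $X$ is $q$-Du Bois if and only if all $(p,q)$-classes extend with log poles over $\Sigma$.
\end{enumerate}
\end{thm}

For hypersurfaces we can replace the bound in Theorem \ref{thm: main}(1) by the exact range.

\begin{thm}
\label{thm: hypersurface}
Let $q\ge1$, and let $X$ be an irreducible $q$-Du Bois hypersurface in a smooth variety. Suppose that the locus $Z$ where $X$ is not $q$-rational is nonempty, and set $e=\max_{x\in Z}e(x)$. Then all $(p,q)$-classes extend if and only if $p+q<n-e$ or $p+q>n$.
\end{thm}

Thus the exact range depends on the moduli of the singularities along $Z$, and it can be far larger than a bound by codimension (Example \ref{ex: cubics}). We do not have such a formula for arbitrary normal varieties.

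\subsubsection*{\textnormal{\textbf{Overview of the paper.}}}

Section \ref{sec: prelim} collects facts on mixed Hodge modules and depth. Section \ref{sec: Koszul} contains the Koszul resolution, and Section \ref{sec: criteria} derives extension criteria from it. The use of strictness of the Hodge filtration to extend forms is due to Kebekus-Schnell \cite{KS21}, and the use of the direct image of $\IC^H_{X\sm Z}$ to confine the poles to $Z$ is due to Park \cite{Park23}. We work with this whole direct image rather than its zeroth cohomology, and we take no hyperplane sections. The general theorems are proved in Section \ref{sec: proofs}, and those on local complete intersections in Section \ref{sec: lci}. Section \ref{sec: examples} gives the examples.

\section{Preliminaries on mixed Hodge modules and depth}
\label{sec: prelim}

Apart from Corollary \ref{cor: global}, our statements are local on $X$. We therefore assume that $X$ is quasi-projective and is a closed subvariety of a smooth variety $\W$. We use Saito's theory \cite{Saito88,Saito90} with the conventions of \cite[Section 2]{Park23}.

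An object $\M\in D^bMHM(X)$ has an underlying bounded complex of filtered right $\D_\W$-modules, which we denote by the same letter. Its differentials are strict, so
\begin{equation}
\label{eqn: strict}
\cH^t(F_b\M)=F_b\cH^t\M\subset\cH^t\M\quad\text{for all }b,t.
\end{equation}
The notation $D^{\ge s}$ refers to the standard $t$-structure, both for mixed Hodge modules and for coherent sheaves. We put
$$
\Om^p(\M):=\gr^F_{-p}\DR(\M)[p-n]\in D^b_{coh}(X,\cO_X),\qquad\M^\vee:=(\dual\M)(-n).
$$
If $\M$ is a single mixed Hodge module, then $\Om^p(\M)$ is a complex with terms
\begin{equation}
\label{eqn: terms}
\gr^F_{a-n}\M\otimes\wedge^{n-p-a}T_\W\quad\text{in degree }a.
\end{equation}
The functor $\gr^F_{-p}\DR$ commutes with proper direct images, and
\begin{equation}
\label{eqn: duality}
\Om^p(\M)^\vee\cong\Om^{n-p}(\M^\vee);
\end{equation}
see \cite[2.3.7, 2.4]{Saito88} or \cite[Proposition 3.1, Lemma 3.2]{Park23}. By \cite[Theorem 4.2]{Saito00}, we have $\Om^p(\Q^H_X[n])\cong\DB^p_X$. By definition $\IDB^p_X=\Om^p(\IC^H_X)$, and a polarization gives $(\IC_X^H)^\vee\cong\IC^H_X$. We also need the following result of Park.

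\begin{lem}[{\cite[Lemma 3.4]{Park23}}]
\label{lem: Park}
Let $g:V\to X$ be an open embedding and $\N\in D^bMHM(V)$. If $\Om^p(\N)=0$ for all $p\ge p_0$, then $\Om^p(g_*\N)=0$ for all $p\ge p_0$.
\end{lem}

\subsubsection*{\textnormal{\textbf{Depth of complexes.}}}

Let $K\in D^b_{coh}(X,\cO_X)$, let $W\subset X$ be closed, and let $x$ be a point of the scheme $X$. Set
$$
\depth_WK=\inf\{i\mid\cH^i_W(K)\ne0\},\qquad\depth_xK=\inf\{i\mid H^i_{\fm_x}(K_x)\ne0\}.
$$
Then $\depth_WK=\inf_{x\in W}\depth_xK$; see \cite[Section 2]{FI03}. Local duality gives
\begin{equation}
\label{eqn: local duality}
\depth_xK^\vee=\codim x-\sup\{i\mid\cH^i(K)_x\ne0\}.
\end{equation}
If $K\in D^{\ge s}$, then $\depth_WK\ge s$, and the converse holds when $K$ is supported on $W$. For a distinguished triangle $K'\to K\to K''\xrightarrow{+1}$, both kinds of depth satisfy
\begin{equation}
\label{eqn: depth lemma}
\depth K'\ge\min\{\depth K,\,\depth K''+1\}.
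\end{equation}
Finally, with $g:X\sm W\to X$ the inclusion, there is an exact sequence
\begin{equation}
\label{eqn: local cohomology}
\cH^q_W(K)\to\cH^q(K)\to R^qg_*g^*K\to\cH^{q+1}_W(K)\to\cH^{q+1}(K).
\end{equation}
So if $\depth_WK\ge k+2$, then restriction is bijective in degrees $q\le k$ and injective in degree $k+1$.

\begin{lem}
\label{lem: basic bound}
If $\M\in D^{\ge0}MHM(X)$, then $\depth_x\Om^p(\M)\ge\codim x-p$ for all $x$ and $p$.
\end{lem}

\begin{proof}
We have $\M^\vee\in D^{\le0}$, so $\Om^{n-p}(\M^\vee)\in D^{\le p}$ by \eqref{eqn: terms}. Now apply \eqref{eqn: duality} and \eqref{eqn: local duality}.
\end{proof}

\section{A Koszul resolution of the Hodge filtration}
\label{sec: Koszul}

The complexes $\Om^p(\M)$ are built from the Hodge filtration of $\M$. The next lemma goes in the opposite direction. It is a version in coordinates of Saito's resolution by induced $\D$-modules \cite[Lemme 2.1.6]{Saito88}.

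Shrink $\W$ so that it has \'etale coordinates $x_1,\dots,x_N$, with dual vector fields $\partial_1,\dots,\partial_N$. Let $S=\C[s_1,\dots,s_N]$, and write $S_e$ and $S_{\le e}$ for the homogeneous polynomials of degree $e$ and the polynomials of degree at most $e$.

\begin{lem}
\label{lem: Koszul}
Let $\M\in D^bMHM(X)$ and $p\in\mathbb Z$. As a complex of sheaves of $\C$-vector spaces, $F_{-p}\M$ is quasi-isomorphic to a complex $G^0$ with a finite filtration $G^0\supset G^1\supset\cdots$ such that
$$
G^r/G^{r+1}=\Om^{p+r}(\M)[n-p-r]\otimes_\C S_{\le r}\qquad(r\ge0).
$$
If $\M|_U=\Q^H_U[n]$, then over $U$ the connecting morphism $G^0/G^1\to G^1/G^2[1]$ has as components, up to sign and shift, the maps $d$ and $dx_1\wedge,\dots,dx_N\wedge$ from $\Omega^p_U$ to $\Omega^{p+1}_U$.
\end{lem}

\begin{proof}
The construction is functorial, so it suffices to treat one filtered module $M$ and then take total complexes. Let $V$ be the $\C$-span of the $\partial_a$, and let $\iota_a$ be contraction with $dx_a$ on $\wedge^\bullet V$. Then $\DR(M)$ is $M\otimes_\C\wedge^\bullet V$ with differential $\delta_1=\sum_a\partial_a\iota_a$. On $M\otimes_\C\wedge^\bullet V\otimes_\C S$, consider the differential $\delta_1-\delta_2$, where $\delta_2=\sum_as_a\iota_a$. This is the Koszul complex of the commuting operators $\partial_a-s_a$.

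For $b\in\mathbb Z$ and $r\ge0$, define $G^r(b)$ to be, in degree $-i$,
$$
\bigoplus_{e\ge0}F_{b-\max\{r,e\}-i}M\otimes\wedge^iV\otimes S_e.
$$
Then $\delta_1G^r(b)\subset G^r(b)$ and $\delta_2G^r(b)\subset G^{r+1}(b)$. So the $G^r(b)$ are subcomplexes, and
$$
G^r(b)/G^{r+1}(b)=\gr^F_{b-r}\DR(M)\otimes S_{\le r}.
$$
Since $F$ is bounded below, $G^r(b)=0$ when $b-r\ll0$.

The rule $u\otimes s^\alpha\mapsto u\,\partial^\alpha$ defines a morphism $G^0(b)\to F_bM$. The quotient $G^0(b)/G^0(b-1)$ is the degree $b$ part of the Koszul complex of the $\partial_a-s_a$ on $(\gr^FM)[s_1,\dots,s_N]$. These operators are monic in distinct variables, so they form a regular sequence with quotient $\gr^FM$. Hence $G^0(b)/G^0(b-1)$ resolves $\gr^F_bM$, and by induction on $b$ the complex $G^0(b)$ resolves $F_bM$. We take $G^r=G^r(-p)$.

The connecting morphism is induced by $\delta_1$ in the component $S_0$, and by $-\iota_a$ in the component $\C s_a$. If $M$ underlies $\Q^H_U[n]$, the inclusions $\Omega^{n-i}_U=\omega_U\otimes\wedge^iT_U\subset F_{-n}M\otimes\wedge^iT_\W$ give the standard filtered quasi-isomorphism $\Omega_U^\bullet[n]\to\DR(M)$. Under it, $\delta_1$ and $\iota_a$ restrict to $\pm d$ and $\pm dx_a\wedge$. This proves the last assertion.
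\end{proof}

\begin{cor}
\label{cor: dictionary}
Let $\M\in D^bMHM(X)$ and $p_0,k\in\mathbb Z$.
\begin{enumerate}
\item $\Om^p(\M)=0$ for all $p\ge p_0$ if and only if $F_{-p_0}\cH^t\M=0$ for all $t$.
\item $\Om^p(\M)\in D^{\ge k+1}$ for all $p$ if and only if $F_{a-n}\cH^t\M=0$ whenever $a+t\le k$.
\end{enumerate}
\end{cor}

\begin{proof}
The ``if'' parts follow from \eqref{eqn: terms}, applied to each $\cH^t\M$. For the converses, \eqref{eqn: strict} and Lemma \ref{lem: Koszul} show that $F_{a-n}\cH^t\M$ is locally an iterated extension of subquotients of the sheaves $\cH^{a+t-r}(\Om^{n-a+r}(\M))\otimes S_{\le r}$ with $r\ge0$.
\end{proof}

The following consequence will let us confine the poles to $Z$.

\begin{prop}
\label{prop: open embedding}
Let $g:V\to X$ be an open embedding and $\N\in D^bMHM(V)$. If $\Om^p(\N)\in D^{\ge k+1}$ for all $p$, then $\Om^p(g_*\N)\in D^{\ge k+1}$ for all $p$.
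\end{prop}

\begin{proof}
Let $a+t\le k$. As $g_*$ is left $t$-exact, $\cH^t(g_*\N)$ is an iterated extension of subquotients of the mixed Hodge modules $\cH^s(g_*\cH^{t-s}\N)$ with $s\ge0$. By Corollary \ref{cor: dictionary}(2), $F_{a-n}\cH^{t-s}\N=0$. By Lemma \ref{lem: Park} and Corollary \ref{cor: dictionary}(1), $F_{a-n}\cH^s(g_*\cH^{t-s}\N)=0$. Since $F_{a-n}$ is an exact functor on mixed Hodge modules, $F_{a-n}\cH^t(g_*\N)=0$. Corollary \ref{cor: dictionary}(2) now gives the result.
\end{proof}

\section{Extension criteria via mixed Hodge modules}
\label{sec: criteria}

\subsection{Descent in the degree of forms}

\begin{defn}
An object $\M\in D^{\ge0}MHM(X)$ is \textit{admissible} if $\Om^p(\M)=0$ for $p>n$ and $\cH^0\M$ has no nonzero subobject supported on a proper closed subset of $X$.
\end{defn}

The sections of $\cH^0\M$ supported on a closed subset $W$ underlie a mixed Hodge submodule. So for admissible $\M$ and $W\ne X$ there are no nonzero such sections.

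\begin{prop}
\label{prop: descent}
Let $\M$ be admissible, let $W\subsetneq X$ be closed with complement $g:X\sm W\to X$, and let $k\ge-1$. Assume one of the following.
\begin{enumerate}[(a)]
\item $\depth_W\Om^p(\M)\ge k+2$ for all $p\ge n-k$.
\item The maps $\cH^t_W(\M)\to\cH^t(\M)$ of $\D$-modules are zero for all $t$, and the restriction map $\cH^q\Om^p(\M)\to R^qg_*g^*\Om^p(\M)$ is surjective whenever $q\le k$ and $p+q\ge n$.
\end{enumerate}
Then $\depth_W\Om^p(\M)\ge k+2$ for all $p$.
\end{prop}

\begin{proof}
We work locally and use descending induction on $p$; there is nothing to prove for $p>n$. Fix $p$ and $i\le k+1$, and set $t=p+i-n$. With the notation of Lemma \ref{lem: Koszul}, the induction hypothesis gives
$$
\cH^{t+1}_W(G^r/G^{r+1})=\cH^{i+1-r}_W(\Om^{p+r}(\M))\otimes S_{\le r}=0\qquad(r\ge1).
$$
Hence $\cH^{t+1}_W(G^1)=0$, and $G^0\to G^0/G^1$ induces a surjection
\begin{equation}
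\label{eqn: surjection}
\cH^t_W(F_{-p}\M)\twoheadrightarrow\cH^i_W(\Om^p(\M)).
\end{equation}
We must show that the target vanishes.

Suppose $t\le0$. By \eqref{eqn: strict}, the complex $F_{-p}\M$ has no cohomology in negative degrees, and its zeroth cohomology is a subsheaf of $\cH^0\M$. By admissibility, the source of \eqref{eqn: surjection} is zero.

Suppose $t\ge1$. Then $p\ge n-k$, which settles case (a). In case (b), the composition
$$
\cH^t_W(F_{-p}\M)\to\cH^t(F_{-p}\M)\hookrightarrow\cH^t(\M)
$$
factors through $\cH^t_W(\M)\to\cH^t(\M)$, so its first arrow is zero. Since \eqref{eqn: surjection} is surjective and is induced by a morphism of complexes, the map $\cH^i_W(\Om^p(\M))\to\cH^i(\Om^p(\M))$ is zero as well. On the other hand, this map is injective by \eqref{eqn: local cohomology} and the surjectivity assumption for $q=i-1$. Therefore $\cH^i_W(\Om^p(\M))=0$.
\end{proof}

Case (b) says that existence of extensions forces their uniqueness. It is close in spirit to the injectivity theorems for Du Bois complexes in \cite{PSV24,Kovacs25,CDO26}.

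\subsection{The Hodge modules of a log resolution}

For a closed subset $Z\subset\Sigma$, let $j_Z:X\sm Z\to X$ be the inclusion and put
$$
\M_Z:=(j_Z)_*\IC^H_{X\sm Z}\in D^bMHM(X).
$$
Thus $\M_\emptyset=\IC^H_X$ and $\M_\Sigma=j_*\Q^H_U[n]$. Adjunction gives morphisms $\M_\emptyset\to\M_Z\to\M_\Sigma$ which are the identity over $U$. The next lemma follows the proof of \cite[Lemma 6.3]{Park23}.

\begin{lem}
\label{lem: resolution}
The object $\M_Z$ is admissible. For every log resolution $\mu:(\widetilde X,E)\to(X,Z)$,
$$
R\mu_*\Omega^p_{\widetilde X}(\log E)\cong\Om^p(\M_Z)\oplus R^p,
$$
where $R^p$ is supported on $\Sigma$, and $R^p=0$ if $Z=\Sigma$. A $(p,q)$-class extends with log poles over $Z$ if and only if it lies in the image of $\cH^q\Om^p(\M_Z)\to R^qj_*\Omega^p_U$.
\end{lem}

\begin{proof}
Over $X\sm Z$, the Decomposition Theorem gives $\mu_*\Q^H_{\widetilde X\sm E}[n]\cong\IC^H_{X\sm Z}\oplus\N$ with $\N|_U=0$. We may take this isomorphism to be the identity over $U$. If $\tilde\jmath:\widetilde X\sm E\to\widetilde X$ is the inclusion, then $\Om^p(\tilde\jmath_*\Q^H_{\widetilde X\sm E}[n])\cong\Omega^p_{\widetilde X}(\log E)$ by \cite[3.11]{Saito90}. Applying $(j_Z)_*$ and $\Om^p$, we get the decomposition with $R^p=\Om^p((j_Z)_*\N)$. The last assertion follows because $R^p|_U=0$.

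In particular, $\Om^p(\M_Z)=0$ for $p>n$. We have $\M_Z\in D^{\ge0}$ by left $t$-exactness. If $\cP\in MHM(X)$ is supported on a proper closed subset, then $\Hom(\cP,\cH^0\M_Z)=\Hom(\cP|_{X\sm Z},\IC^H_{X\sm Z})=0$. So $\M_Z$ is admissible.
\end{proof}

Let $Y$ be any reduced variety. Let $\nu:\widetilde Y\to Y$ be a resolution which is an isomorphism outside $Y'=\Sing(Y)$, and such that $D=\nu^{-1}(Y')_{\rm red}$ is a simple normal crossing divisor. By \cite[Proposition 4.11]{DuBois81} and \cite[Section 3]{Steenbrink85}, there is a distinguished triangle
\begin{equation}
\label{eqn: DB triangle}
R\nu_*\Omega^l_{\widetilde Y}(\log D)(-D)\to\DB^l_Y\to\DB^l_{Y'}\xrightarrow{+1}.
\end{equation}
It yields the standard estimate
\begin{equation}
\label{eqn: support}
\dim\Supp\cH^i(\DB^l_Y)\le\dim Y-i-1\qquad(i\ge1).
\end{equation}
Indeed, the locus where the fibers of $\nu$ have dimension at least $i$ has its preimage in $D$, so it has dimension at most $\dim Y-1-i$. This bounds the first term of \eqref{eqn: DB triangle}, and the third is bounded by induction on $\dim Y$.

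We can now treat the two extreme choices of $Z$.

\begin{prop}
\label{prop: extreme cases}
Let $k\ge0$. Take either $Z=\emptyset$ and $K^l=\IDB^l_X$, or $Z=\Sigma$ and $K^l=\DB^l_X$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\depth_\Sigma\Om^p(\M_Z)\ge k+2$ for all $p$.
\item All $(p,q)$-classes with $q\le k$ and $p+q\ge n$ extend with log poles over $Z$.
\item $\codim\Sigma\ge k+2$, and $\codim\Supp\cH^i(K^l)\ge i+k+2$ for all $i\ge1$ and $0\le l\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn: local cohomology} and Lemma \ref{lem: resolution}, (i) implies (ii). The converse is Proposition \ref{prop: descent}(b), once we know that the maps $\cH^t_\Sigma(\M_Z)\to\cH^t(\M_Z)$ vanish. For $Z=\emptyset$, the target is zero when $t\ne0$ and the source is zero when $t=0$. For $Z=\Sigma$, the underlying complex of $\D$-modules is a derived direct image from $\W\sm\Sigma$, so the source is always zero.

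We turn to (iii). Put $A^l=\Om^{n-l}(\M_Z)^\vee$. By Proposition \ref{prop: descent}(a), it is enough to test (i) for $p\ge n-k$. By \eqref{eqn: local duality}, (i) is therefore equivalent to
\begin{equation}
\label{eqn: dual condition}
\codim\left(\Sigma\cap\Supp\cH^i(A^l)\right)\ge i+k+2\quad\text{for all }i\text{ and }0\le l\le k.
\end{equation}
If $Z=\emptyset$, then $A^l\cong\IDB^l_X$ by \eqref{eqn: duality}. If $Z=\Sigma$, then $A^l\cong R\mu_*\Omega^l_{\widetilde X}(\log E)(-E)$ by Grothendieck duality. In both cases $A^l\in D^{\ge0}$ and $A^l|_U=\Omega^l_U$. So the conditions \eqref{eqn: dual condition} with $i=0$ amount to $\codim\Sigma\ge k+2$, and $\cH^i(A^l)$ is supported on $\Sigma$ for $i\ge1$. This finishes the case $Z=\emptyset$.

Let $Z=\Sigma$ and $i\ge1$. We claim that the kernel and the cokernel of the map $\cH^i(A^l)\to\cH^i(\DB^l_X)$ given by \eqref{eqn: DB triangle} have support of dimension at most $\dim\Sigma-i$. For the cokernel, and for the kernel when $i\ge2$, this follows from \eqref{eqn: support} for $Y=\Sigma$. For $i=1$, the kernel is the cokernel of $\cH^0(\DB^l_X)\to\cH^0(\DB^l_\Sigma)$. It vanishes on the smooth locus of $\Sigma$, because the restriction $\Omega^l_X\to\Omega^l_\Sigma$ of K\"ahler forms is surjective. This proves the claim. Hence, when $\codim\Sigma\ge k+2$, we may replace $A^l$ by $\DB^l_X$ in \eqref{eqn: dual condition} for $i\ge1$.
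\end{proof}

\begin{prop}
\label{prop: poles}
Let $Z\subset\Sigma$ be closed and $k\ge0$. Assume that on $X\sm Z$ all $(p,q)$-classes with $q\le k$ and $p+q\ge n$ extend. Then for every $p$,
$$
\depth_\Sigma\Om^p(\M_Z)\ge\min\{\depth_\Sigma\Om^p(\M_\Sigma),\,k+2\}.
$$
\end{prop}

\begin{proof}
Let $\N$ be the cone of $\M_\emptyset\to\M_\Sigma$ restricted to $X\sm Z$. A class that extends also extends with log poles. So Proposition \ref{prop: extreme cases} shows that, on $X\sm Z$, both $\Om^p(\M_\emptyset)$ and $\Om^p(\M_\Sigma)$ have depth at least $k+2$ along $\Sigma\sm Z$, for all $p$. Hence $\Om^p(\N)$ has depth at least $k+1$ along $\Sigma\sm Z$. Being supported there, it lies in $D^{\ge k+1}$. By Proposition \ref{prop: open embedding}, so does $\Om^p((j_Z)_*\N)$. Now apply $\Om^p$ and \eqref{eqn: depth lemma} to the triangle $\M_Z\to\M_\Sigma\to(j_Z)_*\N\xrightarrow{+1}$.
\end{proof}

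\section{Proofs of the extension theorems}
\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: main}}

Let $T$ be a closed subset of codimension $m$ outside which $X$ is pre-$q$-Du Bois. By \eqref{eqn: local cohomology} and Lemma \ref{lem: resolution}, all assertions follow from the three claims below.

\textbf{Claim 1.} If $p+q\le m-2$, then $\depth_\Sigma\Om^p(\M_\Sigma)\ge q+2$.

On $X\sm T$, condition (iii) of Proposition \ref{prop: extreme cases} holds for $k=q$ and $K^l=\DB^l_X$. Hence $\depth_x\Om^p(\M_\Sigma)\ge q+2$ for $x\in\Sigma\sm T$. For $x\in T$, Lemma \ref{lem: basic bound} gives $\depth_x\Om^p(\M_\Sigma)\ge m-p\ge q+2$.

\textbf{Claim 2.} If $p+q\le m-2$, then $\depth_\Sigma\Om^p(\M_Z)\ge q+2$.

We check the hypothesis of Proposition \ref{prop: poles} for $k=q$. Work on $X\sm Z$, and let $q'\le q$ and $p'+q'\ge n$. Then $p'\ge n-q$, so $(\DB^{p'}_X)^\vee\in D^{\le0}$ by pre-$q$-rationality. By \eqref{eqn: local duality}, $\depth_\Sigma\DB^{p'}_X\ge\codim\Sigma\ge q+2$. Thus $\cH^{q'}(\DB^{p'}_X)\to R^{q'}j_*\Omega^{p'}_U$ is surjective. This map factors through $R^{q'}\mu_*\Omega^{p'}_{\widetilde X}$, by means of the pullback $\DB^{p'}_X\to R\mu_*\Omega^{p'}_{\widetilde X}$. So all $(p',q')$-classes extend on $X\sm Z$. The claim now follows from Proposition \ref{prop: poles} and Claim 1.

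\textbf{Claim 3.} If $p+q\le\min\{\codim Z-1,m-2\}$, then $\depth_\Sigma\Om^p(\M_\emptyset)\ge q+2$.

Let $\N$ be the cone of $\IC^H_X\to\M_Z$. It is supported on $Z$. It lies in $D^{\ge0}$, since $\IC^H_X$ is simple and so injects into $\cH^0\M_Z$. By Lemma \ref{lem: basic bound}, $\Om^p(\N)$ has depth at least $\codim Z-p\ge q+1$ at every point. We conclude by \eqref{eqn: depth lemma} and Claim 2. \qed

\begin{rmk}
By Proposition \ref{prop: extreme cases}, the proof needs only the inequalities of Theorem \ref{thm: criterion}(c) for $k=q$: those for $\DB^l_X$ on $X\sm T$, and those for $\IDB^l_X$ on $X\sm Z$. So Theorem \ref{thm: main} holds under these weaker assumptions.
\end{rmk}

\subsection{Proof of Corollary \ref{cor: global}}

By Claim 1, for every line bundle $L$ on $X$ we have
$$
H^q(U,\Omega^p_U\otimes L^{-1})\cong\mathbb H^q(X,\Om^p(\M_\Sigma)\otimes L^{-1}).
$$
For $L=\cO_X$, the right side is $H^q(\widetilde X,\Omega^p_{\widetilde X}(\log E))$ for a log resolution of $(X,\Sigma)$. This is $\gr^p_FH^{p+q}(U,\C)$ by Deligne's degeneration theorem. For $L$ ample, Saito's vanishing theorem \cite[Proposition 2.33]{Saito90} says that $\mathbb H^i(X,\gr^F_{-p}\DR(\cP)\otimes L^{-1})=0$ for $i<0$ and every $\cP\in MHM(X)$. Since $\M_\Sigma\in D^{\ge0}$, the right side vanishes for $p+q<n$. If $p+q<\codim Z$, then Claim 3 gives $H^q(U,\Omega^p_U)\cong\mathbb H^q(X,\IDB^p_X)=IH^{p,q}(X)$. \qed

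\subsection{Proof of Theorem \ref{thm: Serre}}

Let $T$ be as above and put $\M=(\Q^H_X[n])^\vee$, so that $\Om^p(\M)\cong(\DB^{n-p}_X)^\vee$. We have $\M\in D^{\ge0}$ and $\Om^p(\M)=0$ for $p>n$. If $\cP$ is a mixed Hodge module supported on a closed subset $W\ne X$, then $\Hom(\cP,\M)=\Hom(\Q^H_W[n],\cP^\vee)=0$, because $\Q^H_W[n]\in D^{\le\dim W-n}$. So $\M$ is admissible.

For (2), let $x\in X\sm T$ have codimension $c\ge1$, and let $W$ be its closure in $X\sm T$. Set $k=\min\{q,c-2\}$. For $p\ge n-k$, the complex $\DB^{n-p}_X$ is a sheaf on $X\sm T$, so $\depth_W\Om^p(\M)\ge c\ge k+2$ by \eqref{eqn: local duality}. Proposition \ref{prop: descent}(a) then gives $\depth_x\Om^p(\M)\ge\min\{q+2,c\}$ for all $p$. At the points of $T$ we use Lemma \ref{lem: basic bound}, as in Claim 1. At the generic point there is nothing to prove.

For (1), we use that on a normal pre-$q$-rational variety the morphism $\Q^H_X[n]\to\IC^H_X$ induces isomorphisms $\DB^l_X\cong\IDB^l_X$ for $l\le q$; see \cite{PSV24,PP24} or \cite[Theorem 2.7]{BPS26}. Let $\N$ be the cone of the dual morphism $\IC^H_X\to\M$. As in Claim 3, $\N\in D^{\ge0}$. On $X\sm Z$ we have $\Om^p(\N)=0$ for $p\ge n-q$, by \eqref{eqn: duality}. The two parts of Corollary \ref{cor: dictionary} then give, on $X\sm Z$, first $F_{q-n}\cH^t\N=0$ for all $t$, and next $\Om^p(\N)\in D^{\ge q+1}$ for all $p$. At the points of $Z$, Lemma \ref{lem: basic bound} gives $\depth_x\Om^p(\N)\ge q+1$ when $p+q\le\codim Z-1$. So (1) follows from (2) and \eqref{eqn: depth lemma}. \qed

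\subsection{Proof of Theorem \ref{thm: criterion}}

Clearly (a) implies (b). If (b) holds, then the classes in question extend with log poles over $\Sigma$, and they extend without poles on $X\sm Z$. Proposition \ref{prop: extreme cases}, applied to $(X,\Sigma)$ and to $(X\sm Z,\emptyset)$, gives (c). If (c) holds, the same two applications together with Proposition \ref{prop: poles} give
\begin{equation}
\label{eqn: depth for Z}
\depth_\Sigma\Om^p(\M_Z)\ge k+2\quad\text{for all }p.
\end{equation}
This implies (a), by \eqref{eqn: local cohomology} and Lemma \ref{lem: resolution}. \qed

\subsection{Proof of Theorem \ref{thm: one class}}

We have $\depth_\Sigma\Om^{p'}(\M_Z)\ge k+1$ for all $p'$. For $k\ge1$ this is \eqref{eqn: depth for Z} with $k-1$ in place of $k$. For $k=0$ it is Proposition \ref{prop: descent}(a) with parameter $-1$, whose hypothesis is automatic.

Apply Lemma \ref{lem: Koszul} to $\M_Z$ and $p$, and set $t=p+k+1-n\le0$. Admissibility gives $\cH^t_\Sigma(G^0)=0$, as in the proof of Proposition \ref{prop: descent}. For $r\ge2$,
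$$
\cH^{t+1}_\Sigma(G^r/G^{r+1})=\cH^{k+2-r}_\Sigma(\Om^{p+r}(\M_Z))\otimes S_{\le r}=0,
$$
so $\cH^{t+1}_\Sigma(G^2)=0$. Therefore $\cH^t_\Sigma(G^0/G^2)=0$, and the connecting map
$$
\cH^{k+1}_\Sigma(\Om^p(\M_Z))\longrightarrow\cH^{k+1}_\Sigma(\Om^{p+1}(\M_Z))\otimes S_{\le1}
$$
is injective. By \eqref{eqn: local cohomology} and Lemma \ref{lem: resolution}, the image of $\xi$ in the source is the obstruction to extending $\xi$ with log poles over $Z$. By the last part of Lemma \ref{lem: Koszul}, the connecting map sends it, up to signs, to the obstructions of $d\xi,dx_1\wedge\xi,\dots,dx_N\wedge\xi$. So $\xi$ extends with log poles over $Z$ as soon as these $(p+1,k)$-classes do. This proves the second assertion.

If $\xi$ satisfies the condition involving $\beta$ and $\gamma$, then so do $d\xi$ and $dx_a\wedge\xi$. For a class of type $(n-k,k)$, the condition with $\beta=1$ says that the class extends with log poles over $Z$. Descending induction on $p$ now proves that the condition is sufficient. It is necessary because logarithmic forms are stable under $d$ and under products with pullbacks of K\"ahler forms. \qed

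\section{Local complete intersections}
\label{sec: lci}

In this section $X\subset\W$ is defined by a regular sequence $f_1,\dots,f_c$, with ideal $\I$. Then $\M=(\Q^H_X[n])^\vee$ is a single mixed Hodge module. Its underlying $\D$-module is $\cH^c_X(\omega_\W)$, and its lowest weight piece is $\IC^H_X$. For $a\ge0$ put
$$
E_a=\{u\in\M\mid u\,\I^{a+1}=0\},
$$
and put $E_a=0$ for $a<0$. If $\omega$ is a local generator of $\omega_\W$, then $E_a$ is generated by the classes $\omega/(f_1^{b_1}\cdots f_c^{b_c})$ with all $b_i\ge1$ and $\sum b_i\le a+c$. Consequently $E_a\,\I=E_{a-1}$, and $\gr^E_a\M$ is a locally free $\cO_X$-module. A vector field $\theta$ on $\W$ induces a map $\gr^E_a\M\to\gr^E_{a+1}\M$ whose matrix entries are constant multiples of the $\theta(f_i)$.

We use the following results of Musta\c t\u a-Popa \cite[Theorem F]{MP22} and Chen-Dirks-Musta\c t\u a \cite[Theorems 1.1, 1.4 and Corollary 1.2]{CDM24}, written in our indexing. All of them are stated in the introduction of \cite{CDM24}.

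\begin{thm}
\label{thm: known lci}
We have $F_{a-n}\M\subset E_a$ for all $a$, with equality on $U$. Moreover:
\begin{enumerate}
\item $X$ is $q$-Du Bois if and only if $F_{q-n}\M=E_q$.
\item $X$ is $q$-rational if and only if $F_{q-n}\IC^H_X=E_q$.
\item If $X$ is $q$-Du Bois and $q\ge1$, then $X$ is $(q-1)$-rational and $\codim\Sigma\ge2q+1$.
\end{enumerate}
\end{thm}

Let $K^p$ be the graded de Rham complex of the filtration $E$, with terms $\gr^E_a\M\otimes\wedge^{n-p-a}T_\W$ in degree $a\ge0$; compare \eqref{eqn: terms}. There are morphisms of complexes $\IDB^p_X\to\Om^p(\M)\to K^p$, which are isomorphisms over $U$.

\begin{lem}
\label{lem: explicit}
Let $0\le q\le\codim\Sigma-2$. Then $R^qj_*\Omega^p_U\cong\cH^q(K^p)$. A class extends (resp. extends with log poles over $\Sigma$) if and only if it comes from $\cH^q(\IDB^p_X)$ (resp. from $\cH^q\Om^p(\M)$).
\end{lem}

\begin{proof}
Since $X$ is Cohen-Macaulay and $K^p$ consists of locally free sheaves in degrees $\ge0$, we have $\depth_\Sigma K^p\ge\codim\Sigma\ge q+2$. This gives the isomorphism.

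By Lemma \ref{lem: resolution}, it remains to show that $\cH^q\Om^p(\M)\to\cH^q\Om^p(\M_\Sigma)$ is surjective. With $i:\Sigma\to X$ the inclusion, there is a triangle $\cP\to\M\to\M_\Sigma\xrightarrow{+1}$, where $\cP=i_*i^!\M=(i_*\Q^H_\Sigma[n])^\vee$ lies in $D^{\ge\codim\Sigma}$. The triangle shows that $\Om^p(\cP)=0$ for $p>n$. By the two parts of Corollary \ref{cor: dictionary}, $\Om^p(\cP)\in D^{\ge\codim\Sigma}\subset D^{\ge q+2}$ for all $p$, which suffices.
\end{proof}

\subsection{Proof of Theorem \ref{thm: lci}}

A $q$-rational local complete intersection is $q$-Du Bois, by Theorem \ref{thm: known lci}. So the ``only if'' parts are Theorem \ref{thm: main} with $m=\infty$ and $Z=\emptyset$, resp. $Z=\Sigma$.

For the converses we may assume $x\in\Sigma$. After shrinking $X$, choose the embedding so that $\I\subset\fm_x^2$. Then all $\theta(f_i)$ lie in $\fm_x$, so the differentials of $K^p$ vanish modulo $\fm_x$. Let $A=F_{q-n}\IC^H_X$ in case (1) and $A=F_{q-n}\M$ in case (2), and let $\overline A$ be its image in $\gr^E_q\M$. We work with stalks at $x$.

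Set $s=n-p-q$, so that $0\le s\le e(x)$. Choose vector fields $\theta_1,\dots,\theta_s$ on $X$ that are independent at $x$, and view them as sections of $T_\W|_X$. They annihilate the $f_i$, so they act by zero on $\gr^E\M$. Hence $u\otimes\theta_1\wedge\dots\wedge\theta_s$ is a cocycle of degree $q$ in $K^p$ for every $u\in\gr^E_q\M$. By the hypothesis and Lemma \ref{lem: explicit}, it is the sum of a coboundary and an element of $\overline A\otimes\wedge^sT_\W$. It therefore lies in
$$
\left(\overline A+\fm_x\gr^E_q\M\right)\otimes\wedge^sT_\W.
$$
Since $\theta_1\wedge\dots\wedge\theta_s$ is part of a basis of $\wedge^sT_\W|_X$, we get $u\in\overline A+\fm_x\gr^E_q\M$. As $E_{q-1}=E_q\,\I\subset\fm_xE_q$, this shows that $E_q=A+\fm_xE_q$. Nakayama's lemma gives $A=E_q$ near $x$, and Theorem \ref{thm: known lci} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm: hypersurface}}

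By Theorem \ref{thm: known lci}(3), $\codim\Sigma\ge2q+1\ge q+2$; in particular $X$ is normal. If $n-e\le p+q\le n$, apply Theorem \ref{thm: lci}(1) at a point $x\in Z$ with $e(x)=e$. It shows that some $(p,q)$-class does not extend. If $p+q>n$, then $K^p$ is zero in degree $q$, so every $(p,q)$-class is zero. It remains to treat the case $s:=n-p-q>e$.

We first show that
\begin{equation}
\label{eqn: reduced}
E_q\,\I_Z\subset F_{q-n}\IC^H_X,
\end{equation}
where $\I_Z$ is the ideal of the reduced subvariety $Z$. Let $\cP=\M/\IC^H_X$. By Theorem \ref{thm: known lci}, $F_{q-n-1}\cP=0$, and $F_{q-n}\cP=E_q/F_{q-n}\IC^H_X$ has support $Z$. So $F_{q-n}\cP=\gr^F_{q-n}\cP'$, where $\cP'$ is the mixed Hodge submodule of sections of $\cP$ supported on $Z$. The graded pieces of a mixed Hodge module supported on $Z$ are annihilated by $\I_Z$ \cite[Lemme 3.2.6]{Saito88}. This proves \eqref{eqn: reduced}.

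Let $f$ be a local equation of $X$, and trivialize $\gr^E_a\M$ by $\omega/f^{a+1}$. A cocycle of degree $q$ in $K^p$ is then a section $\xi$ of $\wedge^sT_\W|_X$ whose contraction with $df$ is zero. Suppose that $\xi$ is nonzero at a point $x\in Z$, say with nonzero coefficient of $\partial_1\wedge\dots\wedge\partial_s$. Contracting $\xi$ with all but one of $dx_1,\dots,dx_s$ gives $s$ sections of $T_\W|_X$. They are annihilated by $df$ and are independent at $x$. This contradicts $s>e$, so $\xi$ vanishes along $Z$.

By \eqref{eqn: reduced}, $\xi$ lifts locally to a section $\tilde\xi$ of $F_{q-n}\IC^H_X\otimes\wedge^sT_\W$. Since $\xi$ is a cocycle, the de Rham differential of $\tilde\xi$ has coefficients in
$$
\IC^H_X\cap E_q=\IC^H_X\cap F_{q-n}\M=F_{q-n}\IC^H_X,
$$
where the last equality is strictness. So $\tilde\xi$ defines a cocycle of degree $q$ in $\IDB^p_X$ that maps to $\xi$. By Lemma \ref{lem: explicit}, the class of $\xi$ extends. \qed

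\section{Sharpness of the bounds}
\label{sec: examples}

Theorem \ref{thm: criterion} shows that the assumption $q\le\codim\Sigma-2$ in Theorem \ref{thm: main} cannot be dropped. We test the other assumptions on cones.

Let $Y$ be a smooth projective variety of dimension $n-1\ge1$ with an ample line bundle $L$. Let $X=\operatorname{Spec}\bigoplus_{t\ge0}H^0(Y,L^t)$, with vertex $Z$. In Examples \ref{ex: abelian} and \ref{ex: curves} we have $H^1(Y,\cO_Y)\ne0$, so the vertex is singular. The total space $\widetilde X$ of $L^{-1}$, with its zero section $E$, is a log resolution of $(X,Z)$. The bundle $\Omega^p_{\widetilde X}(\log E)$ is the pullback of a bundle $A^p$ on $Y$, which is an extension
$$
0\to\Omega^p_Y\to A^p\to\Omega^{p-1}_Y\to0.
$$
Decomposing by the weights of the $\C^*$-action, we get
$$
H^q(U,\Omega^p_U)=\bigoplus_{t\in\mathbb Z}H^q(Y,A^p\otimes L^t).
$$
The summands with $t\ge0$ form $H^q(\widetilde X,\Omega^p_{\widetilde X}(\log E))$, and those with $t>0$ form $H^q(\widetilde X,\Omega^p_{\widetilde X}(\log E)(-E))$. A class of weight $0$ extends if and only if it comes from $H^q(Y,\Omega^p_Y)$. Fix $0\le q\le n-2$.

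\begin{ex}[The bound $\codim Z-1$]
\label{ex: abelian}
Let $Y$ be an abelian variety. Then $H^i(Y,A^l\otimes L^t)=0$ for $i,t>0$. By \eqref{eqn: DB triangle}, $X$ is pre-$k$-Du Bois for all $k$, so we may take $m=\infty$. Let $p+q=n=\codim Z$. The connecting map $H^q(Y,\Omega^{p-1}_Y)\to H^{q+1}(Y,\Omega^p_Y)$ is not injective, because the dimensions of these spaces are
$$
\binom{n-1}{q}^2>\binom{n-1}{q-1}\binom{n-1}{q+1}.
$$
So some $(p,q)$-class of weight $0$ does not extend.
\end{ex}

\begin{ex}[The bound $m-2$]
\label{ex: curves}
Let $C$ be a curve of genus $2$ and $P\in C$. Take $Y=C^{n-1}$, $L=\cO_C(P)^{\boxtimes(n-1)}$ and $m=n$. Let $p+q=m-1$. By the K\"unneth formula, $H^q(Y,\Omega^p_Y\otimes L^{-1})$ contains
$$
H^0(C,\omega_C(-P))^{\otimes p}\otimes H^1(C,\cO_C(-P))^{\otimes q}\ne0.
$$
It injects into $H^q(Y,A^p\otimes L^{-1})$, since $H^{q-1}(Y,\Omega^{p-1}_Y\otimes L^{-1})=0$ by Akizuki-Nakano vanishing. So some $(p,q)$-class does not extend, even with log poles.
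\end{ex}

For the last two examples, recall that a hypersurface is $k$-Du Bois (resp. $k$-rational) exactly when its minimal exponent is at least $k+1$ (resp. greater than $k+1$); see \cite[Section 1]{CDM24}. A nonsingular cubic form in $N$ variables has minimal exponent $N/3$.

\begin{ex}[The level $q$]
Let $q\ge1$, and let $X\subset\C^{3q+1}$ be the Fermat cubic cone. Then $\codim\Sigma=3q\ge q+2$, and $X$ is $(q-1)$-rational but not $q$-Du Bois. By Theorem \ref{thm: lci}, some $(2q,q)$-class does not extend with log poles.
\end{ex}

\begin{ex}[The effect of moduli]
\label{ex: cubics}
Let $B\subset\C^{56}$ be the space of nonsingular cubic forms in six variables, and let
$$
X=\{(y,f)\in\C^6\times B\mid f(y)=0\}.
$$
Here $n=61$, and $\Sigma=\{0\}\times B$ has codimension $5$. The minimal exponent does not increase under restriction to a fiber \cite[Theorem E]{MP20}. It is unchanged for a general fiber, since that restriction is non-characteristic. So $X$ is $1$-Du Bois, and the closed set $Z$ where it is not $1$-rational is $\Sigma$.

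Consider a vector field tangent to $X$ near $(0,f)$. The terms of degrees $2$ and $3$ in $y$ of the tangency condition show that its value at $(0,f)$ is $(0,g)$, with $g$ a cubic form in the Jacobian ideal of $f$. These forms make up a space of dimension $36$, and the action of $GL_6$ realizes all of them. Hence $e=36$. Theorem \ref{thm: main} shows that $(p,1)$-classes extend for $p\le3$. By Theorem \ref{thm: hypersurface}, they extend for $p\le23$, and extension fails for $24\le p\le60$.
\end{ex}

\end{document}
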